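\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\Lab}{\mathsf{Lab}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\pass}{\mathsf{pass}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\seek}{\mathsf{seek}}
\newcommand{\hit}{\mathsf{hit}}
\newcommand{\done}{\mathsf{done}}
\newcommand{\dead}{\mathsf{dead}}
\newcommand{\ite}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}
\newcommand{\push}[1]{{!}#1}
\newcommand{\pop}[1]{{?}#1}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\up}{{\uparrow}}
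\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\nf}{nf}
\DeclareMathOperator{\word}{word}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\lbl}{lbl}
\DeclareMathOperator{\abs}{abs}

\title{Undecidability of Fifth-Order $\beta$-Matching\\ by Mixin Composition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the orders at which higher-order matching modulo $\beta$ is
decidable. The problem is known to be undecidable for unknowns of order six. We
show that it is undecidable at order five. First, records over a finite set of
labels and mixins, which transform such records, are expressed by simply typed
terms, and one equation forces the unknown to be a chain of mixin applications.
The boolean arguments in the chain remain arbitrary terms. Second, the negative
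information that an argument does not inspect a bound variable is encoded
positively, by evaluating the argument with a schematic value for that variable.
This is enough to make the chain behave as a queue. It follows that every
recursively enumerable language is represented by matching problems of order five
with one fixed left-hand side. Furthermore, we give a decision procedure for
order four that does not rely on $\eta$-conversion. Hence $\beta$-matching at
order $n$ is decidable if and only if $n\le 4$.
\end{abstract}

\section{Introduction}

Since Huet's work in the 1970s \cite{Hue76}, equations between simply typed
$\lambda$-terms have been a basic tool in automated deduction and program
transformation. Unification, where unknowns occur on both sides of an equation,
is undecidable already at order two \cite{Gol81}. For matching, where one side is
fixed, the answer depends on the notion of equality. Stirling proved that
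matching modulo $\beta\eta$ is decidable \cite{Sti09}, whereas Loader proved that
matching modulo $\beta$ is not \cite{Loa03}.

In this article we ask where undecidability begins. The \emph{$\beta$-matching
problem} is the following: given closed terms $F:\sigma\to\tau$ and $N:\tau$, is
there a closed term $M:\sigma$ such that $F\,M=_\beta N$? The order of an
instance is the order of $\sigma$, the ground type having order one. Loader's
reduction and the recent mechanized reduction by Dudenhefner \cite{Dud26} both
produce instances of order six. The classical algorithms for low orders reach
order four \cite{Dow94,CJ97,Pad00}. To our knowledge, order five has remained
open since Loader's paper.

The absence of $\eta$ is useful to a reduction because it exposes the shape of a
solution. If $u$ is a variable of functional type, then no abstraction is
$\beta$-equal to $u$. An equation with right-hand side $u$ can therefore forbid
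abstractions along a whole path of the solution. In \cite{Dud26} this device
determines the entire solution, including the places where its bound variables
are used. For this purpose the bound variables are functions on an encoded finite
set, and so have order three. At order five, however, the variables bound in the
body of a solution have order at most two. We use them as booleans that are
passed as side arguments of the path. Side arguments escape the shape equation.
They may inspect all variables in scope and compute any boolean function of them.

The way we control these arguments resembles an idea from the work of Bessai, Chen,
Dudenhefner, D\"udder, de'Liguoro and Rehof on the synthesis of mixin
compositions \cite{Bes18}. There, the object to be found is a chain of mixins
applied to a class. The specification language is monotone, and so cannot say
that a mixin leaves a label alone. As the set of labels is finite, each mixin is
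instead described label by label, and the negative statement about a label is
replaced by a positive clause in which the content of that label is a schematic
variable. Our construction has two similar steps at the level of terms. The unknown is forced
to be a chain of mixins, each specified label by label. The statement that a side
argument does not inspect a variable $x$ is replaced by the requirement that it
still evaluates to a truth value when $x$ is given a schematic value.

The remaining difficulty is that the solution chooses its own dependencies, and
we cannot make each side argument equal to a particular variable. It turns out
that this is unnecessary. We evaluate the chain in a sequence of environments,
each with one schematic entry, such that consecutive environments have a common
instance. Agreement on the common instances, together with counting modulo three,
forces the $i$-th read operation of the chain to match its $i$-th write
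operation. The chain then describes a computation with a queue.

\subsection{Contributions}
The article establishes the following results.
\begin{itemize}
\item Queue computations are encoded, soundly and completely, by mixin chains
whose side arguments are unrestricted (Theorems~\ref{thm:sound}
and~\ref{thm:complete}).
\item $\beta$-matching is undecidable at order five. This holds for one fixed
left-hand side $F$, and also if solutions may contain free variables or constants
(Theorem~\ref{thm:re} and Corollary~\ref{cor:five}).
\item $\beta$-matching is decidable at order four, with no restriction on the
orders occurring inside $F$ and $N$ (Theorem~\ref{thm:four}). This is the
counterpart for $\beta$ of a known result for $\beta\eta$. It shows that order
five is the exact threshold (Corollary~\ref{cor:threshold}).
\end{itemize}

\subsection{Organization}
Section~\ref{sec:related} reviews earlier work on matching and the origins of our
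techniques. Section~\ref{sec:mixins} represents records and mixin chains in
simple types. Section~\ref{sec:queue} encodes queues and proves the lower bound.
Section~\ref{sec:four} contains the decision procedure for order four, and
Section~\ref{sec:conclusion} concludes. A routine normal form for queue
computations is proved in the appendix.

\section{Related Work}\label{sec:related}

Our result concerns higher-order matching, while the proof draws on work about
definability and inhabitation, and is phrased in the terminology of mixin
synthesis. We discuss these in turn.

\subsection{Higher-Order Matching}
Huet raised the question of decidability and solved the second-order case
\cite{Hue76}. Dowek settled order three \cite{Dow94} and Padovani order four
\cite{Pad00}. Comon and Jurski described the solutions at these orders by tree
automata \cite{CJ97}. Stirling's game-theoretic analysis finally covered all
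orders over one ground type \cite{Sti09}. These works use $\eta$-long terms.

Loader discovered that the problem changes when $\eta$ is dropped \cite{Loa03}.
He represented the elements of a finite set by projections, and used an
additional equation to stop a solution from exploiting this representation.
Dudenhefner gave a simpler, machine-checked reduction from string rewriting,
which also treats definability and intersection type inhabitation uniformly
\cite{Dud26}. These two papers are the closest to ours. The use of projections,
and the principle behind our Lemma~\ref{lem:shape}, are taken from them. What is
new is that the shape equation leaves the uses of bound variables unconstrained,
which is what saves one order.

Our procedure for order four combines known ideas. Bounding the number of
variables that a solution needs goes back to the analyses of order four in
\cite{CJ97,Pad00}. Recognizing one term in a finite model is due to Statman
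\cite{Sta82}; see also Salvati \cite{Sal09}. To distinguish $\eta$-equal terms we
pair each function with syntactic information, as is done in normalization by
gluing \cite{CD97}.

\subsection{Definability, Inhabitation and Mixin Synthesis}
Statman observed that an algorithm for $\lambda$-definability in finite models
would decide matching \cite{Sta82}. Loader then proved definability undecidable
\cite{Loa01a}, and Joly studied its relation to generalizations of matching
\cite{Jol05}. Urzyczyn proved the undecidability of inhabitation for intersection
types \cite{Urz99,Urz09}, a problem closely related to definability
\cite{SMGB12}. In these constructions a binder is instantiated with several
values, so that one term is subjected to unboundedly many conditions at once. Our
mixins for write operations do the same. The use of undefined arguments to
restrict what a term may inspect is familiar from Loader's work on finitary PCF
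\cite{Loa01b}.

Mixins were analysed as operators on classes by Bracha and Cook \cite{BC90}.
Bessai et al.\ \cite{Bes18} model classes as functions from states to records and
reduce the synthesis of mixin chains to inhabitation in bounded combinatory
logic. They do not consider $\beta$-matching. We use their terminology of
classes, records and mixins, but none of their theorems.

\section{Records and Mixins in Simple Types}\label{sec:mixins}

\subsection{Terms and matching}

Types and their orders are given by
\[
\sigma,\tau,\rho ::= o\mid\sigma\to\tau,\qquad
\ord(o)=1,\qquad \ord(\sigma\to\tau)=\max(1+\ord(\sigma),\ord(\tau)).
\]
We write $o^k\to o$ for the type with $k$ arguments of type $o$. Each variable
has a fixed type, all terms are well typed, and terms are identified up to
renaming of bound variables. Substitution avoids capture. We use the standard
facts that $\beta$-reduction is confluent and strongly normalizing \cite{BDS13},
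and write $\nf(P)$ for the $\beta$-normal form of $P$. A normal term is either an
abstraction or \emph{neutral}, that is, of the form $x\,P_1\cdots P_k$ with a
\emph{head} variable $x$. We never use $\eta$-conversion.

\begin{defi}[$\beta$-Matching]
An \emph{instance} is a pair $(F,N)$ of closed terms $F:\sigma\to\tau$ and
$N:\tau$. Its \emph{order} is $\ord(\sigma)$. A \emph{solution} is a closed term
$M:\sigma$ with $F\,M=_\beta N$. \emph{$\beta$-matching at order $n$} is the
problem whether a given instance of order at most $n$ has a solution.
\end{defi}

\subsection{Tests and records}

Let $\Bool=o\to o\to o$, with $\true=\lambda y_1y_0.\,y_1$ and
$\false=\lambda y_1y_0.\,y_0$. We fix a variable $d:\Bool$, which serves as the
schematic truth value.

\begin{defi}[Answers and Tests]
A term $T:\Bool$ \emph{answers} $e\in\{0,1\}$ if $T\,y_1\,y_0=_\beta y_e$, where
$y_1,y_0:o$ are distinct variables not free in $T$. A \emph{test} is a term
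$P:o\to o$. It \emph{passes} if $P\,k=_\beta k$ for a variable $k:o$ not free in
$P$. We define the tests
\begin{align*}
\pass&=\lambda k.\,k & P\mathbin{;}Q&=\lambda k.\,P\,(Q\,k)\\
\fail&=\lambda k.\,d\,k\,k & \ite{T}{P}{Q}&=\lambda k.\,T\,(P\,k)\,(Q\,k)
\end{align*}
\end{defi}

Answering and passing are invariant under $=_\beta$, and they apply to open terms. By
confluence a term has at most one answer. It may have none, as $d$ shows.
Clearly $\pass$ passes and $\fail$ does not.

\begin{lem}\label{lem:tests}\hfill
\begin{enumerate}
\item $P\mathbin{;}Q$ passes iff both $P$ and $Q$ pass.
\item $\ite{T}{P}{Q}$ passes iff $T$ answers $1$ and $P$ passes, or $T$ answers
$0$ and $Q$ passes.
\end{enumerate}
\end{lem}

\begin{proof}
The implications from right to left follow by substitution. For the converse,
note that substituting normal terms for variables of type $o$ in a normal term
creates no redex. In (2), let $y_1,y_0,k$ be fresh and $H=\nf(T\,y_1\,y_0)$. Then
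\[
\nf(T\,(P\,k)\,(Q\,k))=H[y_1:=\nf(P\,k),\;y_0:=\nf(Q\,k)].
\]
If this term is $k$, then $H$ is one of the variables $y_1,y_0,k$. It is not $k$,
which is not free in $T\,y_1\,y_0$. So $H=y_1$ and $\nf(P\,k)=k$, or $H=y_0$ and
$\nf(Q\,k)=k$. For (1), the same argument with $H=\nf(P\,y_1)$ gives $H=y_1$ and
$\nf(Q\,k)=k$.
\end{proof}

The next lemma extracts negative information from a positive statement: a term
that answers when $x$ is schematic does not depend on $x$. The variable $d$ is
allowed to have other occurrences in the term.

\begin{lem}[Schematic Answers]\label{lem:schematic}
Let $T,V:\Bool$ be terms and $x:\Bool$ a variable. If $T[x:=d]$ answers $e$, then
$T[x:=V]$ answers $e$.
\end{lem}

\begin{proof}
Let $y_1,y_0$ be fresh and $H=\nf(T\,y_1\,y_0)$. Replacing a variable by a
variable preserves normality, so $H[x:=d]=\nf(T[x:=d]\,y_1\,y_0)=y_e$. This
forces $H=y_e$. Hence $T[x:=V]\,y_1\,y_0=_\beta H[x:=V]=y_e$.
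\end{proof}

We now fix a finite non-empty set $\calL=\{l_1,\ldots,l_t\}$ of \emph{labels}. A
record assigns a test to each label.

\begin{defi}[Records]
Let $\Lab=o^t\to o$ and $\Rec=\Lab\to o\to o$. For tests $P_l$ ($l\in\calL$) and
a term $P:\Rec$ we put
\[
\langle l=P_l\mid l\in\calL\rangle
 =\lambda y^{\Lab}.\lambda k^o.\;y\,(P_{l_1}k)\cdots(P_{l_t}k),
\qquad
P.l_i=P\,(\lambda y_1\ldots y_t.\,y_i).
\]
\end{defi}

We have $\langle l=P_l\mid l\in\calL\rangle.l_i=_\beta\lambda k.\,P_{l_i}k$. This
test passes iff $P_{l_i}$ passes. The types $\Bool$ and $\Lab$ have order two.
Both $\Rec$ and the type $\Bool\to\Rec$ of \emph{classes} with a boolean state
have order three.

\subsection{Mixin chains}

Let $\Sigma$ be a finite set of \emph{input letters} and $A$ a finite non-empty
set of \emph{queue letters}. The set of \emph{operations} is the disjoint union
\[
\Theta=\Sigma\cup\{\push a\mid a\in A\}\cup\{\pop a\mid a\in A\}.
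\]
We call $\push a$ a \emph{push} and $\pop a$ a \emph{pop}. For $v\in\Theta^*$,
let $\inp(v)\in\Sigma^*$ be obtained by erasing all pushes and pops. We take one
variable for a base record, and one mixin variable for each operation:
\[
z:\Rec,\qquad f_s:\Rec\to\Rec,\qquad
f_{\push a}:(\Bool\to\Rec)\to\Rec,\qquad f_{\pop a}:\Bool\to\Rec\to\Rec,
\]
where $s\in\Sigma$ and $a\in A$. Let $\vec f$ list all these variables, including
$z$, and let $\sigma_{\mathrm{ch}}$ be the type of $\lambda\vec f.\,z$. The mixin
variables have order four, so
\[
\ord(\sigma_{\mathrm{ch}})=5 .
\]

\begin{defi}[Chain]
\emph{Chains} are the terms of type $\Rec$ given by
\[
C::= z\mid f_s\,C\mid f_{\push a}\,(\lambda x^{\Bool}.\,C)\mid f_{\pop a}\,T\,C
\]
where the \emph{side argument} $T$ is an arbitrary term of type $\Bool$. The word
$\word(C)\in\Theta^*$ lists the operations of $C$ from the outside in, ignoring
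side arguments. The \emph{tails} of $C$ are $C$ itself and the tails of the chain
from which it is built.
\end{defi}

Take further variables $u:\Rec$ and $g_s:\Rec\to\Rec$ for $s\in\Sigma$. For
$w=s_1\cdots s_n\in\Sigma^*$ let
$\overline w=g_{s_1}(\cdots(g_{s_n}u)\cdots)$. Define the substitution $\theta_0$
on $\vec f$ by
\[
z\mapsto u,\qquad f_s\mapsto g_s,\qquad
f_{\push a}\mapsto\lambda c.\,c\,d,\qquad
f_{\pop a}\mapsto\lambda x.\lambda r.\,r .
\]

\begin{lem}[Shape]\label{lem:shape}
Let $C:\Rec$ be a normal term in which $u$ and the $g_s$ are not free, and let
$w\in\Sigma^*$. Then $C\theta_0=_\beta\overline w$ iff $C$ is a chain with
$\inp(\word(C))=w$.
\end{lem}

\begin{proof}
For $x:\Bool$, the term $C'[x:=d]$ has the same size as $C'$. It is normal iff
$C'$ is, and it is a chain iff $C'$ is, with the same word. Moreover,
\begin{gather*}
z\theta_0=u,\qquad (f_s\,C')\theta_0=g_s\,(C'\theta_0),\qquad
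(f_{\pop a}\,T\,C')\theta_0=_\beta C'\theta_0,\\
(f_{\push a}\,(\lambda x.C'))\theta_0=_\beta (C'[x:=d])\theta_0 .
\end{gather*}
These equations give the implication from right to left by induction on the size
of $C$. They also give the converse by induction, once we know that
$C\theta_0=_\beta\overline w$ forces $C$ to have one of the four forms displayed.

If $C$ is an abstraction, then so is $\nf(C\theta_0)$, but $\overline w$ is not.
If $C$ is neutral with a head outside $\vec f$, then $\nf(C\theta_0)$ has the
same head, which is neither $u$ nor some $g_s$. So the head of $C$ is in
$\vec f$. As $C$ has type $\Rec$, it is $z$, $f_s\,C'$, $f_{\pop a}\,T\,C'$ or
$f_{\push a}\,G$, with $G:\Bool\to\Rec$ normal. Consider the last case. No
variable in $\vec f$, applied to any number of arguments, has type
$\Bool\to\Rec$. So if $G$ were neutral, its head would be outside $\vec f$. It
would also be the head of $\nf(G\theta_0\,d)=\nf(C\theta_0)$, which is again
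impossible. Hence $G$ is an abstraction.
\end{proof}

\begin{exa}\label{ex:chain}
For distinct letters $a_1,a_2,a_3$, the chain
\[
f_{\push{a_1}}(\lambda x_1.\,f_{\push{a_2}}(\lambda x_2.\,f_{\pop{a_1}}\,x_1\,
(f_{\push{a_3}}(\lambda x_3.\,f_{\pop{a_2}}\,x_2\,(f_{\pop{a_3}}\,x_3\,z)))))
\]
has the word
$\push{a_1}\,\push{a_2}\,\pop{a_1}\,\push{a_3}\,\pop{a_2}\,\pop{a_3}$. Each pop
points to the push whose letter it removes. If we replace the side argument $x_2$
by the conjunction $\lambda y_1y_0.\,x_1\,(x_2\,y_1\,y_0)\,y_0$, or by any other
term of type $\Bool$, then $\theta_0$ does not notice. Side arguments may even
use the mixin variables.
\end{exa}

\section{Queue Computations by Mixin Composition}\label{sec:queue}

We now give a second interpretation of the mixin variables, under which one field
of a chain checks that its word is a queue computation.

\subsection{Queue words}

\begin{defi}[Valid Word]
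Let $v\in\Theta^*$ have the pushes $\push{a_1},\ldots,\push{a_n}$ and the pops
$\pop{b_1},\ldots,\pop{b_m}$, each listed from left to right. We call them
\emph{push $i$} and \emph{pop $j$}. The word $v$ is \emph{valid} if $m=n$ and, for
each $i$, we have $b_i=a_i$ and pop $i$ follows push $i$.
\end{defi}

Thus $v$ is valid iff it can be executed on an initially empty first-in first-out
queue and leaves it empty. The universality of queues is classical and goes back
to Post \cite{Pos43}. We need the following form of it, which is proved in the
appendix.

\begin{lem}\label{lem:queue}
For every recursively enumerable $W\subseteq\Sigma^*$ there are a finite set $A$,
a colouring $\col:A\to\mathbb Z/3\mathbb Z$ and a regular language
$R\subseteq\Theta^*$ such that
\[
W=\{\inp(v)\mid v\in R\text{ is valid}\}.
\]
Moreover, every $v\in R$, valid or not, has at least one push and satisfies:
\begin{enumerate}
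\item $\col(a_i)\equiv i$ and $\col(b_j)\equiv j\pmod 3$ for all $i$ and $j$;
\item $b_j=a_1$ implies $j=1$, and $b_j=a_n$ implies $j=m$.
\end{enumerate}
\end{lem}

For the rest of this section we fix $W$, $A$, $\col$ and $R$, and a complete
deterministic automaton $(Q,\delta,q_0,Q_f)$ for $R$.

\subsection{The mixins}

For each push we run one check, which looks for the corresponding pop. The check
for a push of the letter $a$ reads one symbol for each later pop: it reads $*$ if
that pop has the letter $a$, and the answer of its side argument otherwise. It is
performed by the following automaton $\gamma$.
\[
\begin{array}{c|ccc}
\gamma & 1 & * & 0\\ \hline
\seek & \seek & \hit & \dead\\
\hit & \seek & \hit & \done\\
\done & \dead & \done & \done\\
\dead & \dead & \dead & \dead
\end{array}
\]
The initial state is $\seek$, and the accepting states are $\hit$ and $\done$. A
word without $0$ is accepted iff it ends in $*$. A word containing $0$ is
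accepted iff its first $0$ directly follows a $*$ and no $1$ comes later. So
\begin{equation}\label{eq:gamma}
\gamma\text{ accepts exactly the words }\;t_1\,{*}\,t_0\;\text{ with }
t_1\in\{1,*\}^*\text{ and }t_0\in\{0,*\}^* .
\end{equation}

The set of labels is the disjoint union
\[
\calL=Q\cup(A\times\{\seek,\hit,\done,\dead\}).
\]

\begin{defi}[Base Record and Mixins]\label{def:mixins}
Let $Z$ be the record whose field $l$ is $\pass$ if $l\in Q_f$ or
$l\in A\times\{\hit,\done\}$, and $\fail$ otherwise. For $s\in\Sigma$ and
$b\in A$ we define
\[
\begin{array}{l@{\;}r@{\;}l}
M_s=\lambda r.\,\langle & q&= r.\delta(q,s),\\
 & (a,h)&= r.(a,h)\,\rangle\\[2mm]
M_{\push b}=\lambda c.\,\langle & q&=
   (c\ \true).\delta(q,\push b)\mathbin{;}(c\ d).(b,\seek),\\
 & (a,h)&=(c\ \false).(a,h)\,\rangle\\[2mm]
M_{\pop b}=\lambda x.\lambda r.\,\langle & q&=\ite{x}{r.\delta(q,\pop b)}{\fail},\\
 & (b,h)&= r.(b,\gamma(h,*)),\\
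 & (a,h)&=\ite{x}{r.(a,\gamma(h,1))}{r.(a,\gamma(h,0))}\quad(a\neq b)\,\rangle
\end{array}
\]
Here $q$ ranges over $Q$, $a$ over $A$, and $h$ over the states of $\gamma$. The
substitution $\theta_1$ maps $z$ to $Z$, and $f_\omega$ to $M_\omega$ for each
$\omega\in\Theta$.
\end{defi}

The only free variable of these terms is $d$. The fields $q$ follow the automaton
for $R$. At each push they also start a check, in which the variable bound by
this push is schematic.

To describe the result, consider a chain $C$ in which $d$ is not free. Let its
pushes have the letters $a_1,\ldots,a_n$ and bind the distinct fresh variables
$x_1,\ldots,x_n$. Let its pops have the letters $b_1,\ldots,b_m$ and the side
arguments $T_1,\ldots,T_m$. Note that $x_i$ can be free in $T_j$ only if pop $j$
follows push $i$. We define substitutions on $x_1,\ldots,x_n$ by
\[
\xi_\infty(x_{i'})=\true,\qquad
\xi_i^V(x_{i'})=
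\begin{cases}\true & i'<i\\ V & i'=i\\ \false & i'>i\end{cases}
\qquad\qquad \xi_i=\xi_i^d .
\]
The substitutions $\xi_i$ and $\xi_{i+1}$ have a common instance, namely
\begin{equation}\label{eq:common}
\xi_i^{\true}=\xi_{i+1}^{\false}\qquad(1\le i<n).
\end{equation}

\begin{lem}[Fields of a Chain]\label{lem:fields}
The test $(C\theta_1).q_0$ passes iff the following conditions hold.
\begin{enumerate}
\item $\word(C)\in R$.
\item For each $j$, the term $T_j\theta_1\xi_\infty$ answers $1$.
\item For each $i$ there is a pop $p$ following push $i$ such that $b_p=a_i$ and,
for every pop $j$ following push $i$ with $b_j\neq a_i$, the term
$T_j\theta_1\xi_i$ answers $1$ if $j<p$, and answers $0$ if $j>p$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $i$, and let $C_i$ be the tail of $C$ directly below $\lambda x_i$. The
\emph{trace} of a tail $C'$ of $C_i$ lists one symbol for each pop $j$ of $C'$, in
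order. The symbol is $*$ if $b_j=a_i$, and the answer of $T_j\theta_1\xi_i$
otherwise. The trace is undefined if one of the required answers does not exist.
We claim that, for every state $h$ of $\gamma$, the test
$(C'\theta_1\xi_i).(a_i,h)$ passes iff the trace of $C'$ is defined and leads
from $h$ to an accepting state.

The proof is by induction on $C'$. For $C'=z$ this is the definition of $Z$. The
mixin $M_s$ forwards the field $(a_i,h)$. A push in $C'$ binds some $x_{i'}$ with
$i'>i$, and its mixin forwards the field after instantiating $x_{i'}$ by
$\false=\xi_i(x_{i'})$. A pop with the letter $a_i$ performs the transition on
$*$ and discards its side argument. For any other pop,
Lemma~\ref{lem:tests}(2) shows that the field passes iff the side argument has an
answer $e$ and the field $(a_i,\gamma(h,e))$ of the next tail passes. This proves
the claim. Together with \eqref{eq:gamma}, it gives
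\begin{equation}\label{eq:check}
(C_i\theta_1\xi_i).(a_i,\seek)\text{ passes}\iff
\text{condition (3) holds for }i .
\end{equation}

Now let $C'$ be any tail of $C$ and let $q\in Q$. We claim that
$(C'\theta_1\xi_\infty).q$ passes iff $\word(C')$ leads from $q$ into $Q_f$,
condition (2) holds for the pops of $C'$, and condition (3) holds for the pushes
of $C'$. Again we use induction on $C'$. The cases of $z$ and $f_s$ are
immediate, and the case of a pop follows from Lemma~\ref{lem:tests}(2). Let
$C'=f_{\push{a_i}}(\lambda x_i.C_i)$. No $x_{i'}$ with $i'>i$ is free in $C_i$.
Therefore the field $q$ of $C'\theta_1\xi_\infty$ passes iff
\[
(C_i\theta_1\xi_\infty).\delta(q,\push{a_i})\mathbin{;}
(C_i\theta_1\xi_i).(a_i,\seek)
\]
passes. We conclude by Lemma~\ref{lem:tests}(1), the induction hypothesis and
\eqref{eq:check}. The lemma is the case $C'=C$, $q=q_0$.
\end{proof}

\subsection{Soundness and completeness}

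Condition (3) associates a pop with each push. The next theorem shows that this
association is the one prescribed by a queue, whatever the side arguments are.

\begin{thm}[Soundness]\label{thm:sound}
Let $C$ be a chain in which $d$ is not free. If $(C\theta_1).q_0$ passes, then
$\word(C)$ is a valid word of $R$.
\end{thm}

\begin{proof}
The three conditions of Lemma~\ref{lem:fields} hold. In particular
$\word(C)\in R$, so it has the properties listed in Lemma~\ref{lem:queue}. For
each $i$, choose a pop $p(i)$ as in condition (3). Since $b_{p(i)}=a_i$, the
colours give $p(i)\equiv i\pmod 3$.

Suppose that pop $j$ precedes push $i$. Then $j<p(i)$, and none of
$x_i,\ldots,x_n$ is free in $T_j$. So
$T_j\theta_1\xi_i=T_j\theta_1\xi_\infty$, which answers $1$ by condition (2).
Hence for \emph{all} pops $j$ with $b_j\neq a_i$,
\begin{equation}\label{eq:threshold}
T_j\theta_1\xi_i\text{ answers }1\text{ if }j<p(i),\text{ and answers }0
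\text{ if }j>p(i).
\end{equation}

Let $1\le i<n$, and let $j$ be a pop with $j\equiv i+2\pmod 3$. By the colours,
$b_j$ differs from $a_i$ and $a_{i+1}$, and $j$ differs from $p(i)$ and $p(i+1)$.
So by \eqref{eq:threshold}, both $T_j\theta_1\xi_i$ and $T_j\theta_1\xi_{i+1}$
have an answer. We apply Lemma~\ref{lem:schematic} to $x_i$ in the first term and
to $x_{i+1}$ in the second. It shows that these are also the answers of
\[
T_j\theta_1\xi_i^{\true}\qquad\text{and}\qquad T_j\theta_1\xi_{i+1}^{\false},
\]
respectively. By \eqref{eq:common} these two terms are identical, so the answers
agree. In view of \eqref{eq:threshold}, this means that no $j\equiv i+2\pmod 3$
lies strictly between $p(i)$ and $p(i+1)$.

Recall that $p(i)\equiv i$ and $p(i+1)\equiv i+1\pmod 3$. If $p(i+1)>p(i)+1$,
then $p(i+1)\ge p(i)+4$, and $j=p(i)+2$ lies between them. If $p(i+1)<p(i)+1$,
then $p(i+1)\le p(i)-2$, and $j=p(i)-1$ lies between them. In both cases
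$j\equiv i+2$, which is impossible. Therefore $p(i+1)=p(i)+1$.

By Lemma~\ref{lem:queue}(2), we have $p(1)=1$ and $p(n)=m$. It follows that $m=n$
and $p(i)=i$ for all $i$. So $b_i=a_i$ and pop $i$ follows push $i$, as required.
\end{proof}

\begin{thm}[Completeness]\label{thm:complete}
For every valid $v\in R$ there is a normal chain $C$, with free variables among
$\vec f$, such that $\word(C)=v$ and $(C\theta_1).q_0$ passes.
\end{thm}

\begin{proof}
Take the chain with word $v$ and side arguments $T_j=x_j$. Since pop $j$ follows
push $j$, this occurrence of $x_j$ is bound. Conditions (1) and (2) of
Lemma~\ref{lem:fields} are immediate. For condition (3) take $p=i$. The term
$T_j\theta_1\xi_i=\xi_i(x_j)$ is $\true$ for $j<i$ and $\false$ for $j>i$.
\end{proof}

\begin{exa}
In the chain of Example~\ref{ex:chain}, the three checks read the traces
${*}\,0\,0$, $\;1\,{*}\,0$ and $1\,{*}$, all of which are accepted. Suppose that
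the side argument $x_2$ is replaced by the conjunction of $x_1$ and $x_2$ given
there. Under $\xi_1$ it reduces to $\lambda y_1y_0.\,d\,y_0\,y_0$, which has no
answer, so the first check fails.

Suppose instead that a pop with a new letter is inserted between $\pop{a_1}$ and
$\pop{a_2}$. Its side argument must answer $0$ under $\xi_1$, where
$(x_1,x_2)=(d,\false)$, and $1$ under $\xi_2$, where $(x_1,x_2)=(\true,d)$. No
term does both, because it would have two answers at $(\true,\false)$. The
colours ensure that any gap between the pops chosen for consecutive pushes
contains a pop that both checks evaluate.
\end{exa}

\subsection{The matching problem}

It remains to combine the two interpretations in one equation. Let $\vec g$ list
the variables $g_s$, and take $y:\Rec\to o\to o$ and $k:o$. We write
$X\,\vec f\theta$ for $X$ applied to the images of the variables $\vec f$ under
$\theta$. Define the closed terms
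\begin{align*}
F&=\lambda X^{\sigma_{\mathrm{ch}}}.\;\lambda y\,\vec g\,u\,d\,k.\;\;
   y\;\big(X\,\vec f\theta_0\big)\;\big((X\,\vec f\theta_1).q_0\;k\big),\\
N_w&=\lambda y\,\vec g\,u\,d\,k.\;\;y\;\overline w\;k\qquad\qquad(w\in\Sigma^*).
\end{align*}
Each pair $(F,N_w)$ is an instance of order five, and $F$ does not depend on $w$.

\begin{thm}[Representation]\label{thm:re}
For $w\in\Sigma^*$ the following are equivalent:
\begin{enumerate}
\item $w\in W$;
\item the instance $(F,N_w)$ has a solution;
\item $F\,M=_\beta N_w$ for some term $M:\sigma_{\mathrm{ch}}$, not necessarily
closed.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M:\sigma_{\mathrm{ch}}$. By renaming, we may assume that none of
$y,\vec g,u,d,k,\vec f$ is free in $M$. Put $C=\nf(M\,\vec f)$. Then none of
$y,\vec g,u,d,k$ is free in $C$, and $M\,\vec f\theta_e=_\beta C\theta_e$ for
$e=0,1$. Comparing normal forms, we find that $F\,M=_\beta N_w$ iff
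\begin{equation}\label{eq:two}
C\theta_0=_\beta\overline w\qquad\text{and}\qquad(C\theta_1).q_0\text{ passes.}
\end{equation}

Assume (1). Choose a valid $v\in R$ with $\inp(v)=w$, and the chain $C$ given by
Theorem~\ref{thm:complete}. The term $M=\lambda\vec f.\,C$ is closed, and
\eqref{eq:two} holds by that theorem and Lemma~\ref{lem:shape}. This proves (2),
which trivially implies (3).

Assume (3). By \eqref{eq:two} and Lemma~\ref{lem:shape}, the term $C$ is a chain
with $\inp(\word(C))=w$. By Theorem~\ref{thm:sound}, $\word(C)$ is a valid word
of $R$. Hence $w\in W$.
\end{proof}

\begin{cor}\label{cor:five}
$\beta$-matching at order five is $\Sigma^0_1$-complete, and in particular
undecidable. This holds already for one fixed left-hand side $F$.
\end{cor}

\begin{proof}
Solutions can be enumerated and checked by normalization. For hardness, apply
Theorem~\ref{thm:re} to a $\Sigma^0_1$-complete language $W$.
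\end{proof}

Constants behave as free variables, so by clause (3) of Theorem~\ref{thm:re} the
corollary holds over every signature of constants. The proof does not apply
modulo $\beta\eta$, where Lemma~\ref{lem:shape} fails.

\section{Matching at Order Four}\label{sec:four}

The reduction relies on bound variables of type $\Bool$, which return control to
the term that inspects them. At order four, all variables bound in the body of a
solution have type $o$. We show that a subterm then needs only boundedly many of
them.

Fix an instance $(F,N)$ with $F:\sigma\to\tau$ and $\ord(\sigma)\le4$. We may
assume that $N$ is normal. We write $|P|$ for the number of nodes in the syntax
tree of a term or type $P$.

\subsection{A finite model}

Choose the names of the bound variables of $N$ pairwise distinct. Let $\calN$
consist of the subterms and the bound variables of $N$, with these names kept
fixed, and let $\calN_\rho$ contain its elements of type $\rho$. This finite set
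plays the role of the labels. Each value carries the set of labels that it
matches.

\begin{defi}[Model]
Define finite sets by
\[
D_o=\wp(\calN_o),\qquad
D_{\rho\to\rho'}=\wp(\calN_{\rho\to\rho'})\times(D_{\rho'})^{D_\rho}.
\]
For $v\in D_o$ put $\lbl(v)=v$. For $v=(U,\varphi)$ put $\lbl(v)=U$ and
$v\cdot w=\varphi(w)$. For $U\subseteq\calN_\rho$ we define $\up U\in D_\rho$ by
induction on $\rho$: we require $\lbl(\up U)=U$ and, if $\rho$ is an arrow type,
\[
\up U\cdot w=\up\{(Q_0\,Q_1)\in\calN\mid Q_0\in U,\ Q_1\in\lbl(w)\}.
\]
For $\varphi:D_\rho\to D_{\rho'}$ let
\[
\abs(\varphi)=\big(\{(\lambda y.Q)\in\calN_{\rho\to\rho'}\mid
Q\in\lbl(\varphi(\up\{y\}))\},\ \varphi\big).
\]
In an environment $E$, terms are interpreted by
\[
\sem{x}E=E(x),\qquad \sem{P\,P'}E=\sem{P}E\cdot\sem{P'}E,\qquad
\sem{\lambda x.P}E=\abs(w\mapsto\sem{P}E[x\mapsto w]).
\]
\end{defi}

The interpretation is computable, and the usual induction gives
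$\sem{P[x:=P']}E=\sem{P}E[x\mapsto\sem{P'}E]$. Since
$\abs(\varphi)\cdot w=\varphi(w)$, it follows that $\beta$-equal terms have equal
values. If $E(x)=\up U$, then induction on $k$ shows that
\begin{equation}\label{eq:neutral}
\lbl(\sem{x\,P_1\cdots P_k}E)=
\{(Q_0\,Q_1\cdots Q_k)\in\calN\mid Q_0\in U,\
Q_i\in\lbl(\sem{P_i}E)\text{ for }1\le i\le k\}.
\end{equation}

\begin{lem}[Recognition]\label{lem:recognition}
For closed $P:\tau$ we have $P=_\beta N$ iff $N\in\lbl(\sem{P})$.
\end{lem}

\begin{proof}
We may assume that $P$ is normal. Let $E_0(y)=\up\{y\}$ for each bound variable
$y$ of $N$. Consider an occurrence of a subterm $Q$ in $N$, and a normal term $P$
of the same type whose free variables are all bound in $N$ above this occurrence.
We show by induction on $|P|$ that $Q\in\lbl(\sem{P}E_0)$ iff $P$ and $Q$ are
equal up to renaming of bound variables. The lemma is the case $Q=N$.

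For neutral $P$, use \eqref{eq:neutral} and the induction hypothesis. Let $P$ be
an abstraction. Both statements are false unless $Q=\lambda y.Q'$. In that case
$y$ is not bound above $Q$, so it is not free in $P$, and we may write
$P=\lambda y.P'$. By definition, $Q\in\lbl(\sem{P}E_0)$ iff
$Q'\in\lbl(\sem{P'}E_0)$. The induction hypothesis applies to $P'$ and $Q'$.
\end{proof}

\subsection{Definable values}

An environment is \emph{basic} if all its values have the form $\up U$. A value
is \emph{definable} if it equals $\sem{P}E$ for some term $P$ and some basic $E$.
Every element of $D_o$ has the form $\up U$. By substitution, $\sem{P}E$ is
definable whenever all values of $E$ are. We never need to decide definability.

\begin{lem}[Locality]\label{lem:locality}
Let the free variables of $P$ be among $f_1,\ldots,f_s$ and a disjoint finite set
$Y$ of variables of type $o$. Fix definable values for $f_1,\ldots,f_s$. There is
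a set $Y'\subseteq Y$ with at most $|N|$ elements such that, for environments $E$
with these fixed values, $\lbl(\sem{P}E)$ depends only on the values of $E$ on
$Y'$.
\end{lem}

\begin{proof}
If $H$ is normal, $E$ is basic and $Q\in\lbl(\sem{H}E)$, then $|H|\le|Q|\le|N|$.
This follows by induction on $H$, using \eqref{eq:neutral} for neutral terms and
the definition of $\abs$ for abstractions.

Write the fixed value of each $f_i$ as $\sem{P_i}E'$, with one basic environment
$E'$ on fresh variables. Let $H=\nf(P[f_1:=P_1,\ldots,f_s:=P_s])$. Then
$\sem{P}E=\sem{H}E''$, where $E''$ extends $E'$ by the values of $E$ on $Y$. The
environment $E''$ is basic. If $|H|>|N|$, then $\lbl(\sem{P}E)$ is always empty,
and we take $Y'=\emptyset$. Otherwise, let $Y'$ consist of the variables of $Y$
that are free in $H$.
\end{proof}

\begin{lem}[Transfer]\label{lem:transfer}
Let $M=\lambda f_1\ldots f_s.\,G$ and $M'=\lambda f_1\ldots f_s.\,G'$ be closed
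terms of type $\sigma$. Suppose that $\sem{G}E=\sem{G'}E$ whenever
$E(f_1),\ldots,E(f_s)$ are definable. If $M$ is a solution, then so is $M'$.
\end{lem}

\begin{proof}
We define a relation $\sim$ on definable values by induction on types. Put
$v\sim v'$ if $\lbl(v)=\lbl(v')$ and, at an arrow type,
$v\cdot w\sim v'\cdot w'$ whenever $w\sim w'$. Induction on types gives
$\up U\sim\up U$, because $\up U\cdot w$ depends only on $\lbl(w)$. Consequently:
\begin{quote}
($*$) if $\abs(\varphi)$ and $\abs(\varphi')$ are definable, and $w\sim w'$
implies $\varphi(w)\sim\varphi'(w')$, then $\abs(\varphi)\sim\abs(\varphi')$.
\end{quote}
Indeed, the two sets of labels agree, as one sees by taking $w=w'=\up\{y\}$. By
induction on $P$, using ($*$) for abstractions, we obtain
$\sem{P}E\sim\sem{P}E'$ whenever $E$ and $E'$ are pointwise related.

In particular, $\sem{G}E\sim\sem{G}E'=\sem{G'}E'$ for related environments.
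Applying ($*$) $s$ times gives $\sem{M}\sim\sem{M'}$. Since
$\sem{F}\sim\sem{F}$, the values $\sem{F\,M}$ and $\sem{F\,M'}$ have the same
labels. We conclude by Lemma~\ref{lem:recognition}.
\end{proof}

\subsection{The decision procedure}

Write $\sigma=\sigma_1\to\cdots\to\sigma_r\to o$, and put
\[
K_0=(|\sigma|+1)\cdot|N|\cdot\prod_{i=1}^{r}|D_{\sigma_i}|,\qquad
K=K_0+2|\sigma| ,
\]
where $|D_{\sigma_i}|$ is the cardinality of $D_{\sigma_i}$.

\begin{lem}[Bounded Width]\label{lem:width}
If the instance has a solution, then it has a normal solution in which every
subterm has at most $K$ free variables.
\end{lem}

\begin{proof}
A normal solution has the form $\lambda f_1\ldots f_s.\,G$, with $s\le r$ and $G$
neutral. We keep its bound variables distinct. Each $f_i$ has order at most
three. So, descending through $G$, we find that every term in argument position
has a type $o^k\to o$ with $k\le|\sigma|$, and that every variable bound inside
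$G$ has type $o$. We call these variables \emph{inner}. The \emph{weight} of the
solution is the sum, over all argument positions in $G$, of the number of inner
variables free in the argument. Choose a normal solution of minimal weight.

Suppose that some argument $P:o^k\to o$ has more than $K_0$ free inner variables.
Let $z_1,\ldots,z_k:o$ be fresh. The value $\sem{P}E$ is determined by the sets
$\lbl(\sem{P\,z_1\cdots z_j}E')$, where $0\le j\le k$ and $E'$ ranges over the
extensions of $E$ to $z_1,\ldots,z_k$. Apply Lemma~\ref{lem:locality} to each of
these $k+1$ terms and each tuple of definable values for $f_1,\ldots,f_s$. The
union of the resulting sets $Y'$ has at most $K_0$ elements. Hence some inner
variable $y$ that is free in $P$ lies outside this union. Then $\sem{P}E$ does
not depend on $E(y)$, provided the $E(f_i)$ are definable.

As $K_0\ge1$, another inner variable $y'$ is free in $P$. Let $G'$ result from
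$G$ by replacing this occurrence of $P$ by $P[y:=y']$. The term
$\lambda f_1\ldots f_s.\,G'$ is closed and normal. Whenever the $E(f_i)$ are
definable,
\[
\sem{P[y:=y']}E=\sem{P}E[y\mapsto E(y')]=\sem{P}E .
\]
The binders in $G$ do not change the values of the $f_i$, so
$\sem{G'}E=\sem{G}E$ for such $E$. By Lemma~\ref{lem:transfer} we have a new
solution. The number of free inner variables has decreased at the position of
$P$. It has not increased at positions inside $P$, where one variable was renamed
to another, nor at positions above $P$, since $y'$ was already free in $P$. This
contradicts minimality.

So every argument has at most $K_0$ free inner variables. A subterm that lies in
no argument has its free variables among the $f_i$. For any other subterm,
consider the smallest argument containing it. A variable free in the subterm is
one of the $f_i$, an inner variable free in that argument, or one of the at most
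$|\sigma|$ variables bound by the leading abstractions of that argument. This
gives the bound $K$.
\end{proof}

\begin{thm}\label{thm:four}
$\beta$-matching at order four is decidable.
\end{thm}

\begin{proof}
Let $\mathcal T$ be the set of subexpressions of $\sigma$, and let $\mathcal V$
contain $K+1$ variables of each type in $\mathcal T$. All subterms and bound
variables of a closed normal term of type $\sigma$ have types in $\mathcal T$. In
the solution of Lemma~\ref{lem:width} we rename the binders from the outside in,
each time choosing a name in $\mathcal V$ that is not free in the abstraction. So
it suffices to consider terms over $\mathcal V$ all of whose subterms have types
in $\mathcal T$.

The \emph{profile} of such a term $P$ consists of its type, its set of free
variables, and the function $E\mapsto\sem{P}E$ on environments over $\mathcal V$.
There are finitely many possible profiles. The profile of an application, or of
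an abstraction over a given variable, is computable from the profiles of its
immediate subterms. We can therefore compute all profiles that occur, by closing
the profiles of the variables under these operations. By
Lemma~\ref{lem:recognition}, the instance has a solution iff one of them has type
$\sigma$, no free variables, and a value $v$ with $N\in\lbl(\sem{F}\cdot v)$.
\end{proof}

\begin{rem}
The theorem also covers a finite signature $\vec c$ of constants of order at most
three, available to $F$, $N$ and the solution. One passes to the closed instance
$(\lambda X.\lambda\vec c.\,F\,(X\,\vec c),\ \lambda\vec c.\,N)$, which still has
order at most four.
\end{rem}

Together with Corollary~\ref{cor:five}, the theorem gives the classification.

\begin{cor}\label{cor:threshold}
$\beta$-matching at order $n$ is decidable if and only if $n\le4$.
\end{cor}

\section{Conclusion and Future Work}\label{sec:conclusion}

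We have located the boundary of decidability for $\beta$-matching between orders
four and five. The lower bound forces a solution to be a chain of mixins
(Lemma~\ref{lem:shape}) and leaves its side arguments free. Schematic values then
supply the negative information that is needed to control them
(Lemma~\ref{lem:schematic} and Theorem~\ref{thm:sound}). At order four, the
variables bound in the body of a solution have ground type, and a finite model
bounds the number of them that matter (Lemma~\ref{lem:width}).

Two questions remain. The first is a classification by individual types. The type
$\sigma_{\mathrm{ch}}$ is large, and we do not know the simplest type of order
five at which $\beta$-matching is undecidable. The second is the complexity of
order four. Our procedure builds finite domains for all types occurring in $F$,
and we have made no attempt to optimize it.

\appendix
\section{Queue Words}

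\begin{proof}[Proof of Lemma~\ref{lem:queue}]
Let $W$ be generated by an unrestricted grammar with symbol set
$\Gamma\supseteq\Sigma$ and start symbol $S$. Take new symbols $\#$,
$\triangleright$ and $\triangleleft$. For a word $t$ over $\Gamma$, let $\push t$
and $\pop t$ denote the sequences that push and pop its letters from left to
right. Define the regular languages
\begin{align*}
\mathit{Copy}&=\{\pop a\,\push a\mid a\in\Gamma\},\\
\mathit{Step}&=\mathit{Copy}^*\;
 \{\pop t\,\push{t'}\mid t\to t'\text{ is a production}\}\;
 \mathit{Copy}^*\;\pop{\#}\,\push{\#},\\
R_0&=\push S\,\push{\#}\;\;\mathit{Step}^*\;\;
 \{\pop s\;s\mid s\in\Sigma\}^*\;\pop{\#}.
\end{align*}
Suppose that the queue holds $t\#$ with $t\in\Gamma^*$. A word of
$\mathit{Step}$ pops $\#$ exactly once, as its last pop. So if it can be
executed, it pops exactly $t\#$ and leaves $t'\#$, where $t'$ is derived from $t$
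in one step. Every one-step derivation arises in this way. A word of
$\{\pop s\;s\mid s\in\Sigma\}^*\,\pop{\#}$ can be executed on $t\#$ iff its input
letters spell $t$, and it then leaves the queue empty. Hence $W$ is the set of
all $\inp(v)$ with $v\in R_0$ valid. The same holds for
\[
R_1=\push{\triangleright}\,\pop{\triangleright}\;\;R_0\;\;
\push{\triangleleft}\,\pop{\triangleleft},
\]
because adding the two markers preserves and reflects validity.

Let $A=(\Gamma\cup\{\#,\triangleright,\triangleleft\})\times\mathbb Z/3\mathbb Z$,
and let $\col$ be the second projection. Let $R$ consist of the words obtained
from $R_1$ by giving push $i$ the colour $i\bmod 3$ and pop $j$ the colour
$j\bmod 3$. Two counters modulo three suffice to check the colouring, so $R$ is
regular. Colouring preserves and reflects validity, and it does not change the
input letters. Property (1) holds by construction. Property (2) holds because
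$\triangleright$ occurs only in the first push and the first pop, and
$\triangleleft$ occurs only in the last push and the last pop.
\end{proof}

\end{document}
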